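# Explicit integration of the generalized two-field gyrostat and density of its periodic motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit solutions of the Sokolov–Tsiganov two-field gyrostat have been known only on special invariant submanifolds. For any nonzero value of the Sokolov parameter, we integrate this system for all initial data in theta functions of genus at most four. The tool is a $4\times4$ Lax matrix whose residues contain the quaternion of the body. When the potential is also nonzero, we find which motions with a nonsingular spectral curve are periodic: two Abelian integrals must vanish on one integer cycle. We then prove that periodic motions are dense on every iso-energetic level above the minimum, away from the equilibria.

## 1. Introduction

We consider a gyrostat whose angular momentum $\boldsymbol M$ and field intensities $\boldsymbol\alpha,\boldsymbol\beta$, referred to the principal axes, obey

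$$
\dot{\boldsymbol M}=\boldsymbol M\times\frac{\partial H}{\partial\boldsymbol M}+\boldsymbol\alpha\times\frac{\partial H}{\partial\boldsymbol\alpha}+\boldsymbol\beta\times\frac{\partial H}{\partial\boldsymbol\beta},\qquad
\dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\frac{\partial H}{\partial\boldsymbol M},\qquad
\dot{\boldsymbol\beta}=\boldsymbol\beta\times\frac{\partial H}{\partial\boldsymbol M}.\tag{1}
$$

The Hamiltonian is the one found by V. V. Sokolov and A. V. Tsiganov [1]:

$$
\begin{gathered}
H=M_1^2+M_2^2+2M_3^2+2\lambda M_3+2V_\alpha+2V_\beta,\\
V_\alpha=\varepsilon_1(\boldsymbol M\times\boldsymbol\alpha)_1-\varepsilon_2\alpha_1,\qquad
V_\beta=\varepsilon_1(\boldsymbol M\times\boldsymbol\beta)_2-\varepsilon_2\beta_2 .
\end{gathered}
$$

Here $\lambda$ is the gyrostatic momentum. For $\varepsilon_1=0$ this is the two-field Kowalevski gyrostat of A. G. Reyman and M. A. Semenov-Tian-Shansky [2]. After M. P. Kharlamov's reduction [3], the phase space $\mathcal P$ of the irreducible problem is given by

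$$
\boldsymbol\alpha^2=a^2,\qquad\boldsymbol\beta^2=b^2,\qquad\boldsymbol\alpha\cdot\boldsymbol\beta=0\qquad(a>b>0).
$$

With $\mu=M_1-iM_2$, the two additional integrals [4, 5] are

$$
\begin{aligned}
G&=(\boldsymbol M\cdot\boldsymbol\alpha)^2+(\boldsymbol M\cdot\boldsymbol\beta)^2+2(M_3+\lambda)\,\boldsymbol M\cdot(\boldsymbol\alpha\times\boldsymbol\beta)+2b^2V_\alpha+2a^2V_\beta,\\
K&=|Z|^2+\lambda K_1-\lambda^2|\mu|^2,
\end{aligned}
$$

where

$$
\begin{aligned}
Z={}&\tfrac12\mu^2-\tfrac12\varepsilon_1^2(a^2-b^2)+(\varepsilon_2+i\varepsilon_1M_3)\bigl(\alpha_1-\beta_2-i(\alpha_2+\beta_1)\bigr)-\varepsilon_1\mu(\beta_3+i\alpha_3),\\
K_1={}&-M_3|\mu|^2-2\varepsilon_2(\alpha_3M_1+\beta_3M_2)+\varepsilon_1^2\bigl[(a^2+b^2)M_3-2\boldsymbol M\cdot(\boldsymbol\alpha\times\boldsymbol\beta)\bigr]\\
&+2\varepsilon_1\bigl[\alpha_2M_1^2-\beta_1M_2^2-(\alpha_1-\beta_2)M_1M_2\bigr].
\end{aligned}
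$$

We write $(h,k,g)$ for a value of the momentum map $(H,K,G)$.

For the classical Kowalevski top, a theta function solution based on a Lax pair was obtained in [6], where it is noted that the gyrostat with $\varepsilon_1=0$ can be treated similarly. The rank 1 periodic motions for $\varepsilon_1=0$ were integrated in [7]. For $\varepsilon_1\ne0$, four-dimensional invariant submanifolds were found by P. E. Ryabov [4, 8] and M. P. Kharlamov [9], and related Lax pairs for one field appear in [10].

The closest work is that of P. E. Ryabov, S. V. Sokolov and I. I. Kharlamova [5]. They integrate in elliptic functions four one-parameter families of rank 1 periodic motions, lying over points $P_1,P_2,Q_1,Q_2$ of the iso-energetic diagram. We know of no general solution for $\varepsilon_1\neq0$, and of no description of the periodic motions outside the critical set.

This article has three aims.

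1. For $\varepsilon_1\ne0$, we determine every motion explicitly, with no genericity assumption (Theorem 1). For $\varepsilon_1\varepsilon_2\neq0$ and a nonsingular spectral curve, the formula reduces to a quotient of two theta functions times an exponential (Theorem 2).
2. For the latter motions we give a necessary and sufficient condition of periodicity, together with a period (Theorem 3).
3. For $\varepsilon_1\varepsilon_2\ne0$ and all $\lambda$, we show that periodic motions are dense on every level $h>\min H$, away from the equilibria (Theorem 4).

We use several known techniques: Lax matrices with residues of low rank [11], factorization [6], and Baker–Akhiezer functions [12]. The use of monodromy to turn one relation among periods into a family of relations is borrowed from the study of the Betti map [13].

## 2. Spectral curve and explicit integration of all motions

From now on $\varepsilon_1\ne0$. Put

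$$
\kappa=\frac{\varepsilon_2}{\varepsilon_1},\qquad c_1=-\varepsilon_1(a+b),\qquad c_2=-\varepsilon_1(a-b),
$$

$$
\Delta(x)=(x-c_1^2)(x-c_2^2)=x^2-\sigma_1x+\sigma_2 .
$$

### 2.1. Quaternion variables

Identify vectors with imaginary quaternions, with units $e_1,e_2,e_3$, and identify $e_3$ with $i\in\mathbb C$. Introduce quaternions $q\neq0$ and $p$ by

$$
\boldsymbol\alpha=a\,q^{-1}e_1q,\qquad\boldsymbol\beta=b\,q^{-1}e_2q,\qquad\bar qp=\kappa+\boldsymbol M .
$$

A point of $\mathcal P$ determines $(q,p)$ up to $(\rho q,p/\rho)$ with real $\rho\neq0$. Writing $q=q_1+e_1q_2$ and $p=p_1+e_1p_2$ with $q_j,p_j\in\mathbb C$, we have

$$
\begin{gathered}
\kappa+iM_3=\bar q_1p_1+\bar q_2p_2,\qquad M_1-iM_2=q_1p_2-q_2p_1,\\
\alpha_1-i\alpha_2=a\frac{q_1^2+q_2^2}{|q|^2},\qquad
\beta_2+i\beta_1=b\frac{q_1^2-q_2^2}{|q|^2},\qquad
-\frac{\beta_3}{b}+i\frac{\alpha_3}{a}=\frac{2q_1\bar q_2}{|q|^2}.
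\end{gathered}\tag{2}
$$

**Lemma 1.** *The system*

$$
\begin{aligned}
\dot q_j&=\bigl(i(M_3+\lambda)-\kappa\bigr)q_j+|q|^2p_j+c_j\bar q_j,\\
\dot p_j&=\bigl(i(M_3+\lambda)+\kappa\bigr)p_j-|p|^2q_j-c_j\bar p_j
\end{aligned}\qquad(j=1,2)\tag{3}
$$

*preserves the relation $\operatorname{Re}\bar qp=\kappa$, and (2) maps it onto (1).*

*Proof.* Let $\mathcal Cq=\varepsilon_1(ae_1qe_1+be_2qe_2)=c_1\bar q_1+e_1c_2\bar q_2$. Then (3) reads

$$
\dot q=|q|^2p-\kappa q+(M_3+\lambda)qe_3+\mathcal Cq,\qquad
\dot p=-|p|^2q+\kappa p+(M_3+\lambda)pe_3-\mathcal Cp .
$$

Since $ae_1q=q\boldsymbol\alpha$ and $be_2q=q\boldsymbol\beta$,

$$
\frac{d}{dt}(\bar qp)=(M_3+\lambda)[\bar qp,e_3]+\varepsilon_1[e_1,\boldsymbol\alpha\bar qp]+\varepsilon_1[e_2,\boldsymbol\beta\bar qp].
$$

The right side has no real part, so $\operatorname{Re}\bar qp$ is preserved and

$$
\dot{\boldsymbol M}=2(M_3+\lambda)\boldsymbol M\times e_3+2e_1\times(\varepsilon_2\boldsymbol\alpha+\varepsilon_1\boldsymbol\alpha\times\boldsymbol M)+2e_2\times(\varepsilon_2\boldsymbol\beta+\varepsilon_1\boldsymbol\beta\times\boldsymbol M).
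$$

By the Jacobi identity this is the first equation of (1). The other two follow from

$$
q^{-1}\dot q=\tfrac12\,\partial H/\partial\boldsymbol M-\varepsilon_1(\alpha_1+\beta_2).\qquad\square
$$

The last formula and the compactness of the energy levels show that these solutions of (3) exist for all real $t$.

### 2.2. The Lax pair and its spectral curve

For a column $v$ of length two, let $v^*$ be the row with the entries of $v$ in reverse order. For a $2\times2$ matrix, let $*$ exchange the diagonal entries. This operation reverses products and involves no complex conjugation. Put $J=\operatorname{diag}(1,-1)$ and

$$
v_j=\begin{pmatrix}q_j\\p_j\end{pmatrix},\qquad w_j=J\bar v_j,\qquad
X=i\lambda+\sum_jv_jw_j^*=\begin{pmatrix}i(M_3+\lambda)-\kappa&|q|^2\\-|p|^2&i(M_3+\lambda)+\kappa\end{pmatrix}.
$$

System (3) becomes

$$
\dot v_j=Xv_j+c_jw_j,\qquad\dot w_j=-X^*w_j+c_jv_j .\tag{4}
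$$

Define

$$
N=\sum_j\frac{v_jw_j^*}{x-c_j^2},\qquad B=I-\sum_j\frac{c_jv_jv_j^*}{x-c_j^2},\qquad C=I+\sum_j\frac{c_jw_jw_j^*}{x-c_j^2}.
$$

Differentiating by (4) and using $c_j^2/(x-c_j^2)=x/(x-c_j^2)-1$, we get

$$
\begin{aligned}
\dot N&=[X,N]+C-B,\\
\dot B&=XB+BX^*-2i\lambda-x(N+N^*),\\
\dot C&=-X^*C-CX+2i\lambda+x(N+N^*).
\end{aligned}
$$

These are the blocks of the Lax equation

$$
\dot L=[A,L],\qquad
L=\begin{pmatrix}i\lambda+xN&B\\xC&-i\lambda-xN^*\end{pmatrix},\qquad
A=\begin{pmatrix}X&I\\xI&-X^*\end{pmatrix}.
$$

Moreover, the column $\xi_j$ with blocks $v_j$ and $c_jw_j$ satisfies

$$
\dot\xi_j=A(c_j^2)\,\xi_j,\qquad\operatorname{Res}_{x=c_j^2}L=c_j\,\xi_j\,(c_jw_j^*,\,-v_j^*).\tag{5}
$$

**Lemma 2.** *Put $\tilde g=4\varepsilon_1^2g-\sigma_1h$ and $\tilde k=4k+\tilde g-\sigma_2$. Then $\det(\nu-L)=x^2\Phi/\Delta$, where*

$$
\Phi(x,\zeta)=\Delta(x)\zeta^2+(2hx+\tilde g)\zeta+\tilde k-4\kappa^2x,\qquad\nu^2=x(1+\zeta)-\lambda^2.\tag{6}
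$$

*Proof.* Since $B^*=B$ and $C^*=C$, the matrix $L$ is infinitesimally symplectic, so $\det(\nu-L)$ is even in $\nu$. For the same reason, $NB-BN^*=uJ$ and $CN-N^*C=u'J$ with scalars $u,u'$. Thus

$$
\frac{L^2+\lambda^2}{x}=\begin{pmatrix}Y&uJ\\xu'J&Y^*\end{pmatrix},\qquad Y=BC+2i\lambda N+xN^2 .
$$

As $JY^*J=\operatorname{adj}Y$, conjugation by $\operatorname{diag}(I,J)$ makes the four blocks commute. Hence

$$
\det(\nu-L)=x^2F,\qquad F=\det(Y-1-\zeta)-xuu'.
$$

The residues (5) have rank at most one, so $\Delta F$ is a polynomial.

As $x\to\infty$, both $u$ and $u'$ equal $-2\kappa/x+O(x^{-2})$, and $Y=I+Y_1/x+O(x^{-2})$ with

$$
Y_1=X^2+\lambda^2+\sum_j c_j(w_jw_j^*-v_jv_j^*).
$$

We have $|p|^2|q|^2=\kappa^2+\boldsymbol M^2$ and $\sum c_j\operatorname{Re}p_jq_j=V_\alpha+V_\beta$, so $\operatorname{tr}Y_1=-2H$. Therefore $\Delta F$ has the form (6), and it remains to compute it at $x=0$.

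Let $m_j=\operatorname{Im}\bar q_jp_j$, so that $w_j^*v_j=2im_j$ and $m_1+m_2=M_3$. The components of $p\bar q=\kappa+q\boldsymbol Mq^{-1}$ give

$$
m_1-m_2=\frac{\boldsymbol M\cdot(\boldsymbol\alpha\times\boldsymbol\beta)}{ab},\qquad
w_1^*v_2=-\overline{w_2^*v_1}=\frac{\boldsymbol M\cdot\boldsymbol\alpha}{a}-i\frac{\boldsymbol M\cdot\boldsymbol\beta}{b}.
$$

We may take $|q|=1$, and then

$$
p_1=(\kappa+iM_3)q_1-\mu\bar q_2,\qquad p_2=(\kappa+iM_3)q_2+\mu\bar q_1.\tag{7}
$$

By (2) and (7), the real part of $c_2p_1q_1+c_1p_2q_2$ is $V_\alpha-V_\beta$, and

$$
c_1c_2\det B(0)=c_1c_2+2(c_2p_1q_1+c_1p_2q_2)-\mu^2=-2Z .
$$

For the trace we obtain

$$
\begin{aligned}
\sigma_2\bigl(\operatorname{tr}Y(0)-2\bigr)={}&4c_1c_2(V_\alpha-V_\beta)+4c_2^2m_1(m_1+\lambda)+4c_1^2m_2(m_2+\lambda)\\
&-2c_1c_2\operatorname{Re}\bigl[(w_1^*v_2)^2\bigr]=\sigma_1H-4\varepsilon_1^2G .
\end{aligned}
$$

For the determinant we use $C(0)=J\overline{B(0)}J$, $\sigma_2\det N(0)=|\mu|^2$ and

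$$
\operatorname{adj}B(0)\,v_1=v_1+\mu Jv_2/c_2,\qquad\operatorname{adj}B(0)\,v_2=v_2-\mu Jv_1/c_1 .
$$

They give

$$
\sigma_2\det Y(0)=4|Z|^2-4\lambda^2|\mu|^2+4\lambda\operatorname{Im}\Bigl[\overline{(c_2q_1+\mu q_2)}(c_2p_1-\mu p_2)+\overline{(c_1q_2-\mu q_1)}(c_1p_2+\mu p_1)\Bigr].
$$

Substituting (7) and (2) turns the imaginary part into $K_1$, so $\sigma_2\det Y(0)=4K$. Thus $\sigma_2F(0,\zeta)=\sigma_2\zeta^2+\tilde g\zeta+\tilde k$. $\square$

Let $E$ be the normalization of the curve $\Phi=0$, with any component $x=\mathrm{const}$ removed. Let $\Gamma$ be the normalization of its double cover (6). Both are compact and may be disconnected.

Put $h_*=2h+\sigma_1+4\kappa^2$. The discriminant of $\Phi$ in $\zeta$ and the polynomial $x^2\Phi(x,\lambda^2/x-1)$ are

$$
\begin{aligned}
R_3&=(2hx+\tilde g)^2+4\Delta(x)(4\kappa^2x-\tilde k),\\
R_4&=x^4-(h_*+2\lambda^2)x^3+\bigl(4k+\lambda^2(\lambda^2+2\sigma_1+2h)\bigr)x^2+\lambda^2(\tilde g-2\sigma_2-\sigma_1\lambda^2)x+\sigma_2\lambda^4 .
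\end{aligned}
$$

Hence the four eigenvalues of $L$ are distinct for general $x$, unless

$$
\kappa=h=\tilde g=\tilde k=0.\tag{8}
$$

Every component of $\Gamma$ has genus at most four. Indeed, $\nu^2$ has degree at most four on $E$. If $\kappa\ne0$, then $E$ has genus at most one and $\nu^2$ has a double pole, so there are at most six branch points. If $\kappa=0$, the components of $E$ are rational and there are at most eight.

### 2.3. Arbitrary initial data

Let $L_0$ be the value of $L$ at $t=0$. Let $\Psi(t,x)$ solve $\dot\Psi=A\Psi$ with $\Psi(0,x)=I$. It is entire in $x$, and $L=\Psi L_0\Psi^{-1}$. The matrix $W=\Psi e^{-tL_0}$ satisfies $\dot W=(A-L)W$. At $x=\infty$ the matrix $A-L$ is holomorphic, and only its lower left block can be nonzero. So $W$ is holomorphic there, and

$$
W(t,\infty)=\begin{pmatrix}I&0\\ *&I\end{pmatrix}.\tag{9}
$$

Suppose that (8) fails. On each component of $\Gamma$ choose a canonical homology basis, with theta function $\theta$, Abel map $\mathcal A$ and Riemann constant $\mathcal K$. In genus zero, $\theta=1$. Let $\Omega$ be the differential with zero $a$-periods that is holomorphic for finite $x$ and has the principal parts of $d\nu$ over $x=\infty$. Let $2\pi iU$ be its vector of $b$-periods.

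For a nonspecial effective divisor $D'$ of degree equal to the genus, put

$$
\mathcal E(t,P;D')=\frac{\theta(\mathcal A(P)-\mathcal A(D')-\mathcal K+tU)}{\theta(\mathcal A(P)-\mathcal A(D')-\mathcal K)}\exp\Bigl(t\int^P\Omega\Bigr).\tag{10}
$$

This function is single-valued. Its poles at finite $x$, and those of $\mathcal Ee^{-t\nu}$ over $x=\infty$, are bounded by $D'$ [12].

The remaining data are algebraic and depend only on $L_0$. Take a meromorphic eigenvector, $L_0f=\nu f$, that is nonzero on each component. Let $D=-\min_m\operatorname{div}f_m$. Any meromorphic function $\varphi$ over a domain of the $x$-sphere is uniquely written as

$$
\varphi(P)=r[\varphi](x(P))\,f(P)
$$

with a meromorphic row $r[\varphi]$. The map $r\mapsto rf$ embeds $\mathcal O_{\mathbb P^1}^4$ in $x_*\mathcal O(D)$, with a quotient of finite dimension $\delta$. Hence $h^1(D)=0$, and the space $\mathcal L(D)$ of functions with divisor $\ge-D$ has dimension $n=4+\delta$.

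Choose points $P^{(1)},\dots,P^{(n)}$ outside the support of $D$, and a basis $\chi_l$ of $\mathcal L(D)$, with $\chi_l(P^{(m)})=\delta_{lm}$. The function $\chi_l$ is supported on the component containing $P^{(l)}$. On that component the divisor

$$
D^{(l)}=\operatorname{div}\chi_l+D-\sum_{m\ne l}P^{(m)}
$$

is effective, with $h^0=1$ and $h^1=0$. So (10) applies, and we put

$$
\varphi_l(t,P)=\chi_l(P)\,\mathcal E(t,P;D^{(l)}).
$$

We use the following linear functionals of $\varphi$.

- $\ell_1,\dots,\ell_4$ are the entries of the constant term of $r[\varphi]$ at $x=\infty$.
- $\ell_5,\dots,\ell_n$ are coefficients of the principal parts of $r[\varphi]$, chosen to form coordinates on $x_*\mathcal O(D)/\mathcal O^4$.
- $\ell^{(j)}$ is the constant term of $r[\varphi]\,\xi_j(0)$ at $x=c_j^2$.

At time $t$, the functionals located at $x=\infty$ are applied to $\varphi e^{-t\nu}$ instead of $\varphi$. Let $\mathcal T(t)$ be the $n\times n$ matrix $(\ell_m(\varphi_l))$. Let $\mathcal T_{jm}(t)$ be the same matrix with its $m$-th row replaced by $(\ell^{(j)}(\varphi_l))$. All entries are finite sums of products of powers of $t$, exponentials, and derivatives of $\theta$ evaluated at $tU+\mathrm{const}$.

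**Theorem 1.** *Let $\varepsilon_1\neq0$, and let $\varepsilon_2$, $\lambda$ and the initial point be arbitrary. Unless (8) holds, the motion is given by (2) with*

$$
q_j(t)=\frac{\det\mathcal T_{j1}(t)}{\det\mathcal T(t)},\qquad p_j(t)=\frac{\det\mathcal T_{j2}(t)}{\det\mathcal T(t)}.\tag{11}
$$

*Any real zeros of the denominator are isolated, and the singularities there are removable. In the case (8), the motion is expressed in elementary functions.*

*Proof.* Let $\mathcal B_t$ be the space of functions $\varphi$ that are sections of $\mathcal O(D)$ for finite $x$ and for which $\varphi e^{-t\nu}$ is such a section near $x=\infty$. It contains all $\varphi_l$.

The map $(\ell_1,\dots,\ell_n)$ is injective on $\mathcal B_t$. Indeed, if it annihilates $\varphi$, then $r=r[\varphi]$ is entire, while $re^{-tL_0}$ is holomorphic and zero at infinity. By (9), the entire row $r\Psi^{-1}=re^{-tL_0}W^{-1}$ vanishes at infinity, so $r=0$.

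In particular $\det\mathcal T(0)\ne0$, because $\varphi_l(0,\cdot)=\chi_l$. The entire function $\det\mathcal T$ therefore has isolated zeros.

Put $\psi=\Psi f$, so that $\psi e^{-t\nu}=Wf$. By (9), for $m=1,2$ we have $\psi_m\in\mathcal B_t$ and $\ell_l(\psi_m)=\delta_{lm}$. Injectivity gives

$$
\psi_m=\sum_l\varphi_l\,(\mathcal T^{-1})_{lm}.
$$

By (5), $\ell^{(j)}(\psi_m)$ is the $m$-th entry of $\Psi(t,c_j^2)\xi_j(0)=\xi_j(t)$. Cramer's rule now yields (11). The left sides are analytic for all real $t$.

In the case (8), $(L_0^2-x+\lambda^2)^2=0$. Then $e^{tL_0}$ is a cubic polynomial in $L_0$ whose coefficients are elementary and entire in $x$. Hence each of the first two rows of $W$ is a unit row plus $\Delta^{-3}$ times a row of polynomials of degree less than six. By the argument above, it is the only such row whose product with $e^{tL_0}$ is entire. This is a finite linear system with elementary coefficients, and it determines the first two rows of $\Psi$. $\square$

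### 2.4. Nonsingular spectral curves

Let $\kappa\ne0$. Call $(h,k,g)$ *nonsingular* if $R_3$ has simple roots and $\nu^2$ has four simple zeros on $E$. For $\lambda\neq0$ the second condition says that $R_4$ has simple roots.

For such a value, the identity $R_3=\Phi_\zeta^2-4\Delta\Phi$ shows that the affine curve $\Phi=0$ is smooth and irreducible, and $E$ is elliptic. The function $x$ has a double pole at a point $O$. The function $\zeta$ has a simple zero at $O$ and simple poles $S_1,S_2$ over $c_1^2,c_2^2$. The cover $\Gamma\to E$ is branched at $S_1,S_2$ and at the zeros of $\nu^2$, so $\Gamma$ has genus four. We also write $S_j$ for the point of $\Gamma$ over $S_j$.

With $s=\sqrt x$, conjugation by $\operatorname{diag}(I,sI)$ brings $L$ to the form

$$
\begin{pmatrix}X&s\\s&-X^*\end{pmatrix}+O(s^{-1}),\qquad\tfrac12(X-X^*)=-\kappa J .
$$

So the two points $\infty_1,\infty_2$ over $O$ carry the expansions $\nu=s-\kappa+O(s^{-1})$ and $\nu=s+\kappa+O(s^{-1})$. Normalize the eigenvector by $f_1+f_2=1$. Then

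$$
(f_1,f_2,f_3/s,f_4/s)\to(1,0,1,0)\ \text{ at }\infty_1,\qquad\to(0,1,0,1)\ \text{ at }\infty_2.\tag{12}
$$

Let $D_0$ be the divisor of poles of $f$ at finite $x$, and put

$$
\mathbf d=\mathcal A(\infty_1+\infty_2-D_0)-\mathcal K,\qquad\mathbf u_{jm}=\mathcal A(S_j)-\mathcal A(\infty_m).
$$

Let $\Omega_m(P)$ be the primitive of $\Omega$ with $\Omega_m-\nu\to0$ at $\infty_m$. The same path is used in $\Omega_m(S_j)$ and in $\mathbf u_{jm}$.

**Theorem 2.** *Let $\varepsilon_1\varepsilon_2\ne0$. Every motion over a nonsingular value is given by (2) with*

$$
q_j=C_{j1}e^{t\Omega_1(S_j)}\frac{\theta(\mathbf d+tU+\mathbf u_{j1})}{\theta(\mathbf d+tU)},\qquad
p_j=C_{j2}e^{t\Omega_2(S_j)}\frac{\theta(\mathbf d+tU+\mathbf u_{j2})}{\theta(\mathbf d+tU)}.\tag{13}
$$

*The constants $C_{jm}\ne0$ are fixed by the initial point. The denominator has no real zeros, and the point $\mathbf d\in\operatorname{Jac}\Gamma$ moves as $\mathbf d+tU$.*

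*Proof.* We first show that $\mathcal O^4=x_*\mathcal O(D_0)$ over finite $x$.

Away from $c_j^2$, the ring $x_*\mathcal O_\Gamma$ is generated by $\nu$ and $1+\zeta$. These act on rows by the holomorphic matrices $L_0$ and $(L_0^2+\lambda^2)/x$. Near $c_j^2$, the pair $(x,\nu)$ embeds $\Gamma$ in $\mathbb C\times\mathbb P^1$, so the ring is generated by $(\rho-\nu)^{-1}$ for a general constant $\rho$. The matrix $(\rho-L_0)^{-1}$ is holomorphic there, because all minors of $\rho-L_0$ have at most simple poles while its determinant does have a pole. Thus $\mathcal O^4$ is an $x_*\mathcal O_\Gamma$-submodule. It contains the generators $f_m$, which proves the claim.

Consequently every element of $\mathcal L(D_0+l\infty_1+l\infty_2)$ is $rf$ with a polynomial row $r$. By (12), this space has dimension $2l+2$ for $l\ge-1$. Therefore

$$
\deg D_0=5,\qquad\mathcal L(D_0-\infty_1-\infty_2)=0.\tag{14}
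$$

Write $\operatorname{div}f_1=D_1+\infty_2-D_0$. Then $D_1$ is effective and nonspecial of degree four, and does not contain $\infty_1$. It is the zero divisor of $\theta(\mathcal A(P)-\mathcal A(\infty_1)+\mathbf d)$, so $\theta(\mathbf d)\neq0$. The same applies to $f_2$ with the indices exchanged.

The vector $\psi=\Psi f$ is an eigenvector of $L$ at time $t$. So $\varphi=\psi_1+\psi_2$ has divisor $D_0(t)-D_0$ at finite $x$. By (9) and (12), $\varphi e^{-t\nu}\to1$ at both infinite points. The bilinear relation for $d\log\varphi$ gives $\mathcal A(D_0(t))=\mathcal A(D_0)-tU$. Hence $\mathbf d$ moves as stated, and $\theta(\mathbf d+tU)\ne0$.

For $m=1,2$ we now have

$$
\psi_m=f_m(P)\,e^{t\Omega_m(P)}\,\frac{\theta(\mathcal A(P)-\mathcal A(\infty_m)+\mathbf d+tU)\,\theta(\mathbf d)}{\theta(\mathcal A(P)-\mathcal A(\infty_m)+\mathbf d)\,\theta(\mathbf d+tU)} .
$$

Indeed, the difference of the two sides divided by $\varphi$ lies in $\mathcal L(D_0(t)-\infty_1-\infty_2)$, which is zero by (14).

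Finally, $\nu\to\infty$ at $S_j$. The equation $f=\nu^{-1}L_0f$ and (5) show that a local scalar multiple $\hat f$ of $f$ equals $\xi_j(0)$ at $S_j$. Then $\Psi\hat f$ equals $\xi_j(t)$ there. This gives (13) with

$$
C_{jm}=\theta(\mathbf d)\lim_{P\to S_j}\frac{\hat f_m(P)}{\theta(\mathcal A(P)-\mathcal A(\infty_m)+\mathbf d)} .
$$

The numerator and denominator vanish to the same order, so the limit is finite and nonzero. $\square$

### 2.5. The points $P_1,P_2,Q_1,Q_2$

The families of [5] lie over degenerate curves (6). Let $\kappa\neq0$.

At $Q_1$ one has $\tilde g=-2hc_2^2$ and $\tilde k=4\kappa^2c_2^2$. Then $\Phi$ is divisible by $x-c_2^2$, and $\Gamma$ is the curve

$$
(\nu\zeta)^2=(c_1^2\zeta^2-2h\zeta+4\kappa^2)(1+\zeta)-\lambda^2\zeta^2
$$

of genus at most one. At $Q_2$ the constants $c_1$ and $c_2$ are exchanged.

The coordinates of $P_1$ and $P_2$ give

$$
R_4=\bigl(x^2-(\tfrac12h_*+\lambda^2)x\pm\lambda^2c_1c_2\bigr)^2 .
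$$

If $\lambda\ne0$ and $R_3$ has simple roots, $\Gamma\to E$ is then branched only at $S_1,S_2$, and $U$ is tangent to its one-dimensional Prym variety.

In both situations (11) involves only elliptic theta functions of time and elementary functions. It describes the whole fibre, including any motions asymptotic to the periodic ones found in [5].

## 3. Periodic motions on iso-energetic levels

In this section $\varepsilon_1\varepsilon_2\ne0$.

### 3.1. The condition of periodicity

Over a nonsingular value, the holomorphic differentials on $\Gamma$ have the basis

$$
\eta_0=\frac{dx}{\Phi_\zeta},\qquad\eta_1=\frac{\eta_0}{\nu},\qquad\eta_2=\frac{\zeta\eta_0}{\nu},\qquad\eta_3=\frac{x\zeta\eta_0}{\nu}.
$$

Regard $U$ as an element of $H_1(\Gamma,\mathbb R)$, the universal cover of $\operatorname{Jac}\Gamma$. The bilinear relation gives $\oint_U\eta=-\sum_m\operatorname{Res}_{\infty_m}\nu\eta$. The two residues of $\nu\eta_0$ are opposite, and $\nu\eta_3\sim dx/(2x)$ at infinity. Hence

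$$
\oint_U\eta_0=\oint_U\eta_1=\oint_U\eta_2=0,\qquad\oint_U\eta_3=2.\tag{15}
$$

Let $\Lambda\subset H_1(\Gamma,\mathbb Z)$ consist of the classes that change sign under $\nu\mapsto-\nu$ and are fixed by complex conjugation. A real class lies in $\Lambda\otimes\mathbb R$ exactly when its period of $\eta_0$ is zero and its periods of $\eta_1,\eta_2,\eta_3$ are real. Thus $\Lambda$ has rank three and $U\in\Lambda\otimes\mathbb R$. Since conjugation reverses orientation, $\Lambda$ is isotropic.

**Theorem 3.** *A motion over a nonsingular value is periodic if and only if there is a nonzero $\gamma\in\Lambda$ with*

$$
\oint_\gamma\frac{dx}{\nu\Phi_\zeta}=\oint_\gamma\frac{\zeta\,dx}{\nu\Phi_\zeta}=0.\tag{16}
$$

*In that case all motions over this value are nonconstant and periodic, and $\bigl|\oint_\gamma\eta_3\bigr|$ is a period, not necessarily the least one.*

*Proof.* Rescaling $(q,p)$ multiplies $f$ by a constant diagonal matrix, so $\mathbf d$ depends only on the point of $\mathcal P$. There are no equilibria, because $U\ne0$. If $t_0$ is a period, then $\gamma=t_0U$ is an integer class, and (15) gives (16).

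For the converse we show that $\mathbf d$ determines the point up to the symmetry

$$
\iota:(q_1,p_1,q_2,p_2)\mapsto(q_1,p_1,-q_2,-p_2).
$$

Suppose two points of the fibre have the same $\mathbf d$. The entries of $f$ form a basis of $\mathcal L(D_0+\infty_1+\infty_2)$. So the two eigenvectors differ by a scalar function and a constant matrix $T$, and $L'=TLT^{-1}$. By (12), after scaling,

$$
T=\begin{pmatrix}T_1&0\\T_2&T_1\end{pmatrix},\qquad T_1=\operatorname{diag}(\rho,\rho^{-1}).
$$

At $x=0$, the kernel of $L-i\lambda$ is $\mathbb C^2\oplus0$. This is clear for $\lambda\ne0$. For $\lambda=0$ it follows from $\sigma_2|\det B(0)|^2=4k$. Here $k\neq0$, since otherwise $(x,\zeta)=(0,-1)$ would be a multiple zero of $\nu^2$ on $E$. The same holds for $L'$, so $T_2=0$.

Comparing the residues of $B$ gives $v_j'=\pm T_1v_j$. Comparing the matrices $X$ gives $|q'|^2=\rho^2|q|^2$, so $\rho$ is real. This proves the claim.

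Now let (16) hold. Then $\gamma=t_0U$ with $t_0=\frac12\oint_\gamma\eta_3\ne0$. After time $t_0$, each point returns to itself or to its image under $\iota$. Since $\iota$ commutes with the flow, $2t_0$ is a period. $\square$

For a basis $\gamma_1,\gamma_2,\gamma_3$ of $\Lambda$, write $2\pi U=\sum\omega_l\gamma_l$. Condition (16) says that $(\omega_1:\omega_2:\omega_3)$ is a rational point. To see how this point varies for fixed $h$, we need two lemmas. In both, $\tilde k$ and $\tilde g$ are complex.

### 3.2. Variation of the spectral curve

Let $H_1^-$ be the six-dimensional symplectic space of classes in $H_1(\Gamma,\mathbb C)$ that change sign under $\nu\mapsto-\nu$.

**Lemma 3.** *Fix $h>\min H$. The monodromy of $H_1^-$ over the complex nonsingular values $(\tilde k,\tilde g)$ is Zariski dense in $\mathrm{Sp}(6,\mathbb C)$.*

*Proof.* **The full family.** Let all seven parameters $c_1^2,c_2^2,\kappa^2,\lambda^2,h,\tilde g,\tilde k$ vary. We claim that a general double cover of an elliptic curve with six branch points has the form (6).

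Choose two branch points $S_1,S_2$, and write the line bundle defining the cover as $\mathcal O(S_1+S_2+O)$. Take a nonconstant $x\in\mathcal L(2O)$ and a nonzero $\zeta\in\mathcal L(S_1+S_2-O)$. The cover is obtained by extracting the square root of an element of

$$
\mathcal L(S_1+S_2+2O)=\langle1,\zeta,x\zeta,x\rangle .
$$

Shifting $x$ and scaling $x$ and $\zeta$ brings this element to $x(1+\zeta)-\lambda^2$. With $c_j^2=x(S_j)$, the function $\Delta\zeta^2$ lies in the same space, which gives the relation $\Phi=0$.

The Prym map from such covers to abelian threefolds with polarization of type $(1,1,2)$ is dominant, and in fact birational [14]. A dominant morphism of smooth varieties has image of finite index on fundamental groups. Applying this after adding a level structure, we find that the monodromy of the full family has finite index in an arithmetic symplectic group. Hence it is Zariski dense.

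**The case $\lambda\ne0$.** For large $\tilde g$, the singular values of $\tilde k$ are the critical values of the two rational functions of $x$ obtained by solving $R_3=0$ and $R_4=0$ for $\tilde k$. Each has four critical points with finite critical value. As $\tilde g\to+\infty$ they behave as follows.

| Polynomial | Critical points | Values of $\tilde k$ |
|---|---|---|
| $R_3$ | $x\to\sigma_1/2$ | $\sim-\tilde g^2/(c_1^2-c_2^2)^2$ |
| $R_3$ | $x^3\sim\tilde g^2/(8\kappa^2)$ | $\sim6\kappa^2x$ |
| $R_4$ | $x\sim-2\sigma_2\lambda^2/\tilde g$ | $\sim\tilde g^2/(4\sigma_2)$ |
| $R_4$ | $x^3\sim\lambda^2\tilde g/2$ | $\tilde g-3x^2(1+o(1))$ |

So the eight values are distinct for large $\tilde g$. Consider the Zariski open set of the other six parameters on which there are eight distinct singular values. Over it, the nonsingular $\tilde k$ form a fibre bundle. The monodromy of one fibre is therefore a normal subgroup of the monodromy of the full family.

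This subgroup is infinite, because a simple collision of two branch points gives a nontrivial Picard–Lefschetz transvection of $H_1^-$. An infinite normal algebraic subgroup of $\mathrm{Sp}(6,\mathbb C)$ is the whole group.

**The case $\lambda=0$.** On $\mathcal P$ we now have

$$
\begin{aligned}
2H+\sigma_1+4\kappa^2={}&2(M_1-\varepsilon_1\beta_3)^2+2(M_2+\varepsilon_1\alpha_3)^2+\bigl(2M_3+\varepsilon_1(\beta_1-\alpha_2)\bigr)^2\\
&+\bigl(\varepsilon_1(\alpha_1+\beta_2)-2\kappa\bigr)^2+\varepsilon_1^2(\alpha_1-\beta_2)^2+\varepsilon_1^2(\alpha_2+\beta_1)^2 .
\end{aligned}
$$

So $h>\min H$ implies $h_*>0$. For large $\tilde g$ there are then seven distinct singular values of $\tilde k$: the four coming from $R_3$, and

$$
\frac{\tilde g^2}{4\sigma_2},\qquad\tilde g-\sigma_2+\frac{h_*^2}{4},\qquad\tilde g-\sigma_2 .
$$

For small $\lambda\ne0$ the last one splits into the two values $\tilde g-\sigma_2+2h_*x(1+o(1))$, where $x^2=\lambda^2(2\sigma_2-\tilde g)/h_*$. At both, the same two branch points collide inside a small disc of $E$ around $(0,-1)$. So both give the same transvection $T$.

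Thus the monodromy for $\lambda=0$ contains $T^2$ and the other six generators of the monodromy for small $\lambda\neq0$. The Zariski closure of $\langle T^2\rangle$ contains $T$, so the previous case applies. $\square$

Let $\nabla_1,\nabla_2$ be the Gauss–Manin derivatives with respect to $\tilde k,\tilde g$, and put $\nabla_y=y_1\nabla_1+y_2\nabla_2$.

**Lemma 4.** *At a nonsingular value, if $\nabla_y\eta_1$ and $\nabla_y\eta_2$ are classes of holomorphic differentials, then $y=0$.*

*Proof.* Let $R$ be the branch divisor on $E$. The direction $y$ defines a Kodaira–Spencer class in $H^1(E,T_E(-R))$. This space is dual to the six-dimensional space $H^0(E,2K_E+R)$. Up to a nonzero factor, the value of the class on $\eta_m\eta_l$ is the cup product of $\nabla_y\eta_m$ with $\eta_l$.

By hypothesis, the class annihilates the five quadratic differentials

$$
\{1,\ \zeta,\ \zeta^2,\ x\zeta,\ x\zeta^2\}\cdot\eta_0^2/\nu^2 .
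$$

They are independent and vanish at $O$, so they span $H^0(E,2K_E+R-O)$. Hence the class becomes zero in $H^1(E,T_E(O-R))$.

This means that $y$ lifts to a vector field along $E$, in the total space of the family, with three properties. It is holomorphic outside $O$, it is tangent to the six branch sections, and it has at most a simple pole at $O$. Denote differentiation along it by a prime. For the coordinate $\tau=x^{-1/2}$ at $O$, write $\tau'=a_0/\tau+O(1)$.

By the tangency, $(\nu^2)'/\nu^2$ is holomorphic outside $O$, the function $\zeta'$ has at most simple poles at $S_j$, and $x'$ vanishes at $S_j$. At $O$ we have $x=\tau^{-2}$, $\zeta\sim\pm2\kappa\tau$ and $\nu^2\sim\tau^{-2}$. Thus the three functions lie in $\mathcal L(2O)$, $\mathcal L(S_1+S_2+O)$ and $\mathcal L(4O-S_1-S_2)$, respectively. Their leading terms give

$$
\begin{gathered}
(\nu^2)'=(-2a_0x+a_1)\nu^2,\qquad\zeta'=a_0x\zeta+a_2\zeta+a_3,\\
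x'=-2a_0\Delta+a_4(\Delta\zeta+2hx+\tilde g).
\end{gathered}
$$

Substitute these into $(\nu^2)'=(1+\zeta)x'+x\zeta'$, eliminate $\zeta^2$ by $\Phi=0$, and compare the coefficients of $\zeta$:

$$
(-2a_0x+a_1)x=(a_4-2a_0)\Delta+a_0x^2+a_2x .
$$

Since $\Delta(0)\ne0$, we get $a_4=2a_0$. The coefficient of $x^2$ then gives $a_0=0$. So $x'=0$, and differentiating $\Phi=0$ yields

$$
(a_2\zeta+a_3)\Phi_\zeta+y_1+y_2\zeta=0 .
$$

The function $\Phi_\zeta$ has a triple pole at $O$. Therefore $a_2=a_3=0$, and $y=0$. $\square$

### 3.3. Density of periodic motions

**Theorem 4.** *Let $\varepsilon_1\varepsilon_2\ne0$, let $\lambda$ be arbitrary, and fix any $h>\min H$.*

1. *The map $(k,g)\mapsto(\omega_1:\omega_2:\omega_3)$ is a local diffeomorphism outside a nowhere dense analytic subset of the nonsingular values.*
2. *The periodic motions given by (13) and (16) are dense in the set of non-equilibrium points of the level $H=h$.*

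*Proof.* 1. By (15), $\sum_l\omega_l\oint_{\gamma_l}\eta_m=4\pi\delta_{m3}$ for $m=1,2,3$, and the matrix of these periods is invertible. Differentiating, we see that the derivative of $\omega$ along $y$ is proportional to $\omega$ exactly when

$$
\oint_U\nabla_y\eta_1=\oint_U\nabla_y\eta_2=0 .
$$

For $u\in H_1^-$ put

$$
\mathcal H(u)=\Bigl(\oint_u\nabla_l\eta_m\Bigr)_{l,m=1,2}.
$$

This matrix is symmetric, because $\eta_1$ and $\eta_2$ are the derivatives of $-2\nu\,dx/x$ with respect to $\tilde k$ and $\tilde g$. The class $U$ is a nonzero multiple of

$$
u(\gamma)=\det\begin{pmatrix}\gamma_1&\gamma_2&\gamma_3\\
\oint_{\gamma_1}\eta_1&\oint_{\gamma_2}\eta_1&\oint_{\gamma_3}\eta_1\\
\oint_{\gamma_1}\eta_2&\oint_{\gamma_2}\eta_2&\oint_{\gamma_3}\eta_2\end{pmatrix}.
$$

So our map is singular exactly where $\det\mathcal H(u(\gamma))=0$.

Suppose this holds on a real open set. By analytic continuation, $\det\mathcal H(u(T\gamma))=0$ at a fixed nonsingular value for every monodromy transformation $T$. The expression is polynomial in $T$. By Lemma 3 it vanishes for all $T\in\mathrm{Sp}(6,\mathbb C)$, that is, for every basis of every Lagrangian subspace.

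Let $\mathcal V\subset H_1^-$ be the annihilator of $\eta_1,\eta_2$. Let $\mathcal V_0\subset\mathcal V$ be the annihilator of $\eta_1,\eta_2,\eta_3$, which is Lagrangian. Each $u\in\mathcal V\setminus\mathcal V_0$ lies in a Lagrangian complement of $\mathcal V_0$, so it is proportional to some nonzero $u(T\gamma)$. Thus $\det\mathcal H$ vanishes on all of $\mathcal V$.

A linear space of singular symmetric $2\times2$ matrices has dimension at most one. Hence the matrices $\mathcal H(u)$, $u\in\mathcal V$, have a common kernel vector $y\ne0$. The classes $\nabla_y\eta_1$ and $\nabla_y\eta_2$ then annihilate $\mathcal V$, so they lie in $\langle\eta_1,\eta_2\rangle$. This contradicts Lemma 4.

2\. The singular values form a proper algebraic subset of the $(k,g)$-plane. By part 1 and Theorem 3, the values over which all motions are periodic are dense in this plane. It remains to show that $(K,G)$ is a submersion on a dense subset of the five-dimensional manifold of non-equilibrium points of the level. If not, the constant rank theorem gives a fibre of the momentum map of dimension at least four.

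But every fibre has dimension at most three. Its dimension is bounded by that of the common complex zero set of the top-degree parts of $H,K,G$ in $\boldsymbol M$. This set is

$$
M_3=0,\qquad M_1^2+M_2^2=0,\qquad(\boldsymbol M\cdot\boldsymbol\alpha)^2+(\boldsymbol M\cdot\boldsymbol\beta)^2=0 .
$$

Its part with $\boldsymbol M=0$ has dimension three. For $\boldsymbol M\neq0$ the last equation is a nontrivial condition on $(\boldsymbol\alpha,\boldsymbol\beta)$, since $\mathrm{SO}(3,\mathbb C)$ is transitive on nonzero isotropic vectors. So the remaining part has dimension at most $1+2=3$. $\square$

**Corollary.** *On every level $h>\min H$, almost all Liouville tori satisfy the iso-energetic nondegeneracy condition of KAM theory.*

*Proof.* Work near a regular torus over a nonsingular value. The class $\mathbf d$ depends continuously on the point, because the eigenvector map $\Gamma\to\mathbb P^3$ has constant degree by (14). So it sends a homology basis of the torus to locally constant integer classes $\gamma_l'$. By Theorem 2, the frequencies $\omega_l'$ of the torus satisfy $\sum\omega_l'\gamma_l'=2\pi U$.

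By Theorem 4, the $\omega_l$ are rationally independent at some nearby value. There $\Lambda\otimes\mathbb R$ is the smallest rational subspace containing $U$, so the $\gamma_l'$ form a basis of $\Lambda\otimes\mathbb Q$. Hence $\omega'$ and $\omega$ differ by a constant invertible matrix, and part 1 of Theorem 4 applies to $\omega'$. $\square$

## 4. Conclusion

Formulas (2) and (11), together with the elementary case (8), give all motions of the generalized two-field gyrostat with $\varepsilon_1\ne0$, whatever the rank of the momentum map. The four families of [5] belong to particular degenerations of the curve (6).

For $\varepsilon_1\varepsilon_2\neq0$ and a nonsingular curve, the solution takes the form (13), and (16) selects exactly the periodic motions. Away from the equilibria, these are dense on every energy level above the minimum. The substitution of Section 2 requires $\varepsilon_1\ne0$, and we have not proved the density statement for $\varepsilon_2=0$.
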